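\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[A short proof of the Hardy inequality on $\Z^3$]
{A short proof of the sharp discrete Hardy inequality on $\Z^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{39A12, 26D15, 47B39}
\keywords{Discrete Hardy inequality, sharp constant, radial Hardy weight, polynomial edge field}

\begin{abstract}
We give a short proof of Alpay's Hardy inequality on $\Z^3$, with the sharp
coefficient $1/4$ and the full explicit remainder. Earlier proofs produce a
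weight that depends on direction and then find the worst direction by
convexity. We use edge factors that are polynomials of degree at most three
in the coordinate along the edge, and ask only that the two factors on an
edge have product at least one. The weight is then radial and is read off
from two coefficients. A cubic gives Alpay's remainder, and a quadratic
already gives the coefficient $1/4$.
\end{abstract}

\maketitle

\section{Introduction}

For $d\geq3$ and $f\in C_c^\infty(\R^d)$, Hardy's inequality reads
\[
\int_{\R^d}|\nabla f|^2\dd x
\geq\frac{(d-2)^2}{4}\int_{\R^d}\frac{|f|^2}{|x|^2}\dd x,
\]
and no larger coefficient is possible. On the lattice, the left-hand side is
replaced by the energy
\[
\E_d(u)=\sum_{x\in\Z^d}\sum_{j=1}^d|u(x+e_j)-u(x)|^2
\]
of a finitely supported function $u:\Z^d\to\C$, where the $e_j$ are the
coordinate vectors. Denote by $\lambda_d$ the best constant in
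\[
\E_d(u)\geq\lambda_d\sum_{x\neq0}\frac{|u(x)|^2}{|x|^2},
\qquad u(0)=0,
\]
where $|x|$ is the Euclidean norm.

Inequalities of this kind were studied by Rozenblum and Solomyak \cite{RS}
and by Kapitanski and Laptev \cite{KL}. Keller, Pinchover and Pogorzelski
\cite{KPP} found an optimal Hardy weight on $\Z^d$ that is asymptotic to the
continuous one. Alpay \cite{Alpay3} proved that $\lambda_3=1/4$, with an
explicit remainder and with no condition on $u(0)$. Lizama \cite{Lizama}
independently obtained $\lambda_3=1/4$, together with $\lambda_4=1$ and
$\lambda_d<(d-2)^2/4$ for $d\geq9$. Alpay \cite{AlpayLow} then showed that
$\lambda_d=(d-2)^2/4$ for $5\leq d\leq8$.

Both three-dimensional proofs lead to a weight that is not a function of
$|x|$ alone. In \cite{Alpay3} it comes from rational edge factors satisfying
$a_{xy}a_{yx}=1$. It is shown to be concave in $(x_1^2,x_2^2,x_3^2)$ and is
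minimized over a simplex. In \cite{Lizama} it comes from the supersolution
$(|x|^2+75/64)^{-1/4}$. Convexity reduces the problem to the coordinate axes,
where binomial series are estimated.

We relax reciprocity to an inequality. This makes room for polynomial edge
factors, whose weights are radial from the start. The lower bound then needs
no differentiation, no convexity and no minimization over directions.

\section{Main results}

The next theorem and its corollary are
\cite[Theorem~2.1 and Corollary~2.2]{Alpay3}. Their proofs below rely on no
result from the papers cited. For integers $n\geq1$, put
\[
\rho(n)=\frac{928n^2+5356n-2197}{4n(8n+13)(64n^2+108n+169)}.
\]

\begin{theorem}[Improved Hardy inequality]\label{thm:main}
If $u:\Z^3\to\C$ has finite support, then
\begin{equation}\label{eq:main}
\E_3(u)-\frac14\sum_{x\neq0}\frac{|u(x)|^2}{|x|^2}
\geq\frac{12}{13}|u(0)|^2+\sum_{x\neq0}\rho(|x|^2)|u(x)|^2,
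\end{equation}
and the right-hand side is positive unless $u\equiv0$.
\end{theorem}

\begin{corollary}[Sharp Hardy inequality]\label{cor:sharp}
If $u:\Z^3\to\C$ has finite support and $u\not\equiv0$, then
\begin{equation}\label{eq:sharp}
\E_3(u)>\frac14\sum_{x\neq0}\frac{|u(x)|^2}{|x|^2}.
\end{equation}
The coefficient cannot be increased, even for functions with $u(0)=0$. Thus
$\lambda_3=1/4$.
\end{corollary}

To an ordered pair of nearest neighbors $x\sim y$ we attach the integers
\begin{equation}\label{eq:nk}
n=|x|^2,\quad k=x\cdot(y-x),
\qquad\text{so that}\qquad
|y|^2=n+2k+1,\quad k^2\leq n.
\end{equation}
By a \emph{polynomial field} we mean a sequence of real polynomials
\[
q_n(k)=c_0(n)+c_1(n)k+c_2(n)k^2+c_3(n)k^3,\qquad n=0,1,2,\ldots
\]
Its edge factors are $b_{xy}=1-q_n(k)$. We call it \emph{admissible} if
\[
b_{xy}>0\quad\text{and}\quad b_{xy}b_{yx}\geq1
\qquad\text{for all }x\sim y.
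\]

\begin{proposition}[Radial weight]\label{prop:radial}
For an admissible polynomial field and every finitely supported
$u:\Z^3\to\C$,
\[
\E_3(u)\geq\sum_{x\in\Z^3}w(|x|^2)|u(x)|^2,
\qquad\text{where}\quad w(n)=6c_0(n)+2nc_2(n).
\]
\end{proposition}

The theorem is this proposition applied to the following field.

\begin{proposition}[A cubic field]\label{prop:cubic}
Let $A=8n+13$ and $D=A^2-100n=64n^2+108n+169$. The field
\begin{equation}\label{eq:cubic}
q_n(k)=\frac{4k+2}{A}\left(1-\frac{10k(A-10k)}{D}\right)
\end{equation}
is admissible.
\end{proposition}

If only the corollary is wanted, a quadratic can be used instead. The next
proposition is not needed for the theorem.

\begin{proposition}[A quadratic field]\label{prop:quadratic}
The field
\begin{equation}\label{eq:quadratic}
q_n(k)=\frac s4-\frac{5s^2}{32},\qquad s=\frac{2k+1}{n+2},
\end{equation}
is admissible.
\end{proposition}

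The upper bound for $\lambda_3$ comes from a truncation of $|x|^{-1/2}$ that
is familiar from the continuous case. It can be estimated directly on the
lattice, without the comparisons between sums and integrals made in
\cite{Alpay3,Lizama}.

\begin{proposition}[Sharpness]\label{prop:sharpness}
For $R\geq2$, let $u_R(0)=0$ and $u_R(x)=\max\{|x|^{-1/2}-R^{-1/2},0\}$ for
$x\neq0$. Then
\[
\limsup_{R\to\infty}
\frac{\E_3(u_R)}{\sum_{x\neq0}u_R(x)^2/|x|^2}\leq\frac14.
\]
\end{proposition}

\begin{remark}[Relation to earlier work]
The edgewise estimate behind Proposition~\ref{prop:radial} is a form of the
Schur test, and is used with reciprocal factors in \cite{Alpay3,AlpayLow}.
The closest precedent for the summation over neighbors is
\cite[Lemma~4.1]{AlpayLow}, which adds up minorants that are affine in
$x_j^2$. The function $\rho$ was defined by the values of Alpay's weight on
the axes, and the cubic \eqref{eq:cubic} is accordingly built from his edge
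factor, the last quotient in \eqref{eq:compare}. For the theorem, then, the
saving is that a single comparison on an edge replaces the analysis of a
nonradial weight. The proof of the corollary through
\eqref{eq:quadratic} makes no use of Alpay's factor.
\end{remark}

\section{Proof of Proposition~\ref{prop:radial}}

By admissibility and the arithmetic--geometric mean inequality,
$2|u(x)||u(y)|\leq b_{xy}|u(x)|^2+b_{yx}|u(y)|^2$ on every edge. Hence
\begin{equation}\label{eq:edge}
|u(x)-u(y)|^2\geq(1-b_{xy})|u(x)|^2+(1-b_{yx})|u(y)|^2.
\end{equation}
Sum over all undirected edges; only finitely many terms are nonzero. As $y$
runs over the neighbors of $x$, the number $k$ takes the six values
$\pm x_1,\pm x_2,\pm x_3$. The odd powers of $k$ cancel and the squares add
up to $2n$. The coefficient of $|u(x)|^2$ is therefore
\[
\sum_{y\sim x}q_n(k)=6c_0(n)+2nc_2(n),
\]
as claimed.\qed

\section{Proof of Proposition~\ref{prop:cubic}}

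Since $k^2\leq n$, we have $(A-10k)(A+10k)\geq D>0$. Both factors are
positive, as their sum is $2A$, and so
\[
\frac{A-10k}{D}\geq\frac1{A+10k}.
\]
Also $k(4k+2)\geq0$, because $k$ is an integer. Thus
\[
q_n(k)\leq\frac{4k+2}{A}\left(1-\frac{10k}{A+10k}\right)
=\frac{4k+2}{A+10k}.
\]
In view of \eqref{eq:nk}, this says that
\begin{equation}\label{eq:compare}
b_{xy}\geq\frac{8n+6k+11}{8n+10k+13}
=\frac{5|x|^2+3|y|^2+8}{3|x|^2+5|y|^2+8}.
\end{equation}
The last quotient is positive, and exchanging $x$ and $y$ inverts it. Hence
$b_{xy}>0$ and $b_{xy}b_{yx}\geq1$.\qed

\section{Proof of Proposition~\ref{prop:quadratic}}\label{sec:quadratic}

For $\alpha>0$, let $\beta=\alpha(\alpha+1)/2$ and
$P(s)=1-\alpha s+\beta s^2$. Then $P>0$ on $\R$, since $\alpha^2<4\beta$.
Suppose that $(1+s)(1+t)=1$ and put $v=s+t=-st$. Using $s^2+t^2=v^2+2v$, we
find
\[
P(s)P(t)=1+(2\beta-\alpha-\alpha^2)v+\beta(1+\alpha+\beta)v^2\geq1,
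\]
because the coefficient of $v$ is zero.

Take $\alpha=1/4$, so that $\beta=5/32$. The factors of \eqref{eq:quadratic}
are then $b_{xy}=P(s)$ and $b_{yx}=P(t)$, where
\[
1+s=\frac{|y|^2+2}{|x|^2+2},\qquad 1+t=\frac{|x|^2+2}{|y|^2+2}.
\]
These two numbers have product one, so the field is admissible.\qed

\section{Proof of Proposition~\ref{prop:sharpness}}

Write $h(x)=|x|^{-1/2}$ and $B_R=\{x\in\Z^3:0<|x|<R+1\}$. Implied constants
do not depend on $R$ or $x$. For each integer $\ell\geq1$ there are
$24\ell^2+2$ lattice points with $\max_j|x_j|=\ell$, and they satisfy
$\ell\leq|x|\leq\sqrt3\,\ell$. Consequently
\[
S_R:=\sum_{x\in B_R}|x|^{-3}\to\infty,\qquad
\sum_{x\in B_R}|x|^{-4}=O(1),\qquad
\sum_{x\in B_R}|x|^{-5/2}=O(R^{1/2}).
\]

For $|x|\geq2$, Taylor's formula gives
$h(x+e_j)-h(x)=-\frac12x_j|x|^{-5/2}+O(|x|^{-5/2})$. Truncation does not
increase differences, so
\[
\sum_{j=1}^3|u_R(x+e_j)-u_R(x)|^2\leq\frac1{4|x|^3}+O(|x|^{-4}).
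\]
The sum on the left vanishes if $|x|\geq R+1$, and is at most $3$ at each of
the finitely many points with $|x|<2$. Hence $\E_3(u_R)\leq S_R/4+O(1)$.

On the other hand, $u_R^2\geq h^2-2R^{-1/2}h$ at every $x\neq0$. Therefore
\[
\sum_{x\neq0}\frac{u_R(x)^2}{|x|^2}
\geq S_R-2R^{-1/2}\sum_{x\in B_R}|x|^{-5/2}=S_R-O(1).
\]
The proposition follows because $S_R\to\infty$.\qed

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cubic \eqref{eq:cubic} has
\[
c_0=\frac2A,\qquad c_2=-\frac{40A-200}{AD}=-\frac{320(n+1)}{AD}.
\]
By Propositions~\ref{prop:radial} and~\ref{prop:cubic},
$\E_3(u)\geq\sum_xw(|x|^2)|u(x)|^2$ with
\[
w(n)=\frac{12}{A}-\frac{640n(n+1)}{AD}.
\]
This is \eqref{eq:main}. Indeed, $w(0)=12/13$, and for $n\geq1$,
\begin{align*}
w(n)-\frac1{4n}
&=\frac{(40n-13)D-2560n^2(n+1)}{4nAD}\\
&=\frac{928n^2+5356n-2197}{4nAD}=\rho(n).
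\end{align*}
Finally, $\rho(n)>0$ because $5356n>2197$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Inequality \eqref{eq:sharp} is contained in the theorem. It also follows from
Propositions~\ref{prop:radial} and~\ref{prop:quadratic} alone. The weight of
\eqref{eq:quadratic} is
\[
\widetilde w(n)=\frac{6}{4(n+2)}-\frac{5(8n+6)}{32(n+2)^2}
=\frac{4n+33}{16(n+2)^2},
\]
which is positive at $n=0$ and satisfies
\begin{equation}\label{eq:quadratic-remainder}
\widetilde w(n)-\frac1{4n}=\frac{17n-16}{16n(n+2)^2}>0,\qquad n\geq1.
\end{equation}
Thus $\lambda_3\geq1/4$. The functions in Proposition~\ref{prop:sharpness}
are nonzero, have finite support and vanish at the origin, so
$\lambda_3\leq1/4$.
\end{proof}

\begin{remark}[Dimension four]
The quadratic also recovers Lizama's bound $\lambda_4\geq1$ \cite{Lizama}.
On $\Z^4$, use the factors $P(s)$ of Section~\ref{sec:quadratic} with
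$\alpha=1/2$ and $s=(2k+1)/(n+3)$. Summing \eqref{eq:edge} gives the weight
\[
\frac{4}{n+3}-\frac{3(n+1)}{(n+3)^2}=\frac{n+9}{(n+3)^2},
\]
which is at least $1/n$ for $n\geq3$. On the edges joining $|x|^2=1$ to
$|x|^2=2$, replace both factors by $1$. Since $P(-1/5)>11/10$, the weight at
$n=2$ now exceeds $11/25+2/10>1/2$. If $u(0)=0$, the weight at $n=1$ receives
$1$ from the edge to the origin, $1-P(3/4)>0$ from the opposite edge, and $0$
from the other six.
\end{remark}

\appendix
\section{Motivation for the polynomial fields}

Nothing in this appendix is used in the proofs. We stop at degree three
because $\sum_{y\sim x}k^4=2\sum_jx_j^4$ is the first power sum that is not
radial.

For the regularized ground state $H(x)=(|x|^2+2)^{-1/4}$, one has
$H(y)/H(x)=(1+s)^{-1/4}$ with $s$ as in \eqref{eq:quadratic}. The quadratic
factor is the second-order Taylor polynomial of this ratio.
Section~\ref{sec:quadratic} shows that the errors made at the two ends of an
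edge combine with the favorable sign, so neither has to be estimated. The
resulting remainder \eqref{eq:quadratic-remainder} is larger than $\rho(n)$
for large $n$ but smaller near the origin. This is why the theorem is proved
with a different field.

For $n\geq1$, the cubic \eqref{eq:cubic} interpolates Alpay's edge
contribution $(4k+2)/(A+10k)$ at $k=0$, $-1/2$ and $\pm\sqrt n$:
\[
\frac{4k+2}{A+10k}-q_n(k)=\frac{2000\,k(2k+1)(n-k^2)}{AD(A+10k)}.
\]
At a point on a coordinate axis, only the values $k=0$ and $k=\pm\sqrt n$
occur. The radial weight $w$ therefore agrees there with Alpay's weight,
which explains why exactly the same remainder $\rho$ appears.

\end{document}
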